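\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{Step}{Step}
\newtheorem*{FStep}{Final Step}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\X}{\mathcal X}
\newcommand{\bN}{\mathbf N}
\newcommand{\bC}{\mathbf C}
\newcommand{\bO}{\mathbf O}
\newcommand{\bZ}{\mathbf Z}

\title[Supermonomial characters]{Supermonomial characters in $M$-groups of odd order $p^aq^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isaacs conjectured that in an $M$-group of odd order, a primitive character of a subgroup which induces irreducibly must be linear. This is known to hold in Fitting height $3$ and to fail in Fitting height $4$. We prove it for groups of order $p^aq^b$ and Fitting height at most $6$.
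\end{abstract}

\maketitle

\section{Introduction}

An irreducible character $\chi$ of a finite group $G$ is \emph{monomial} if it is induced from a linear character of a subgroup, and \emph{supermonomial} if every primitive character which induces $\chi$ is linear. We call $G$ an \emph{$M$-group}, or a \emph{super $M$-group}, if all its irreducible characters have the respective property. Dornhoff \cite{Do} asked whether normal subgroups of $M$-groups are $M$-groups. Dade \cite{Da73} gave a counterexample of even order, and the question is open for odd order. Isaacs \cite{I87} conjectured that every $M$-group of odd order is a super $M$-group, which would give a positive answer (see \cite{Le}).

Huang and Hua \cite{HH} have recently proved Isaacs' conjecture for groups of Fitting height at most $3$. They also found a counterexample of Fitting height $4$ and order $3^{19}7^{49}19^7$. This leaves open the case of two prime divisors, where Dornhoff's question has a positive answer by a theorem of Loukaki \cite{Lo1}. Our first main theorem doubles the bound on the Fitting height in this case.

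\begin{teo}\label{A}
Let $G$ be an $M$-group of odd order $p^aq^b$. If the Fitting height of\/ $G$ is at most $6$, then $G$ is a super $M$-group.
\end{teo}

So a counterexample of Fitting height $4$, $5$ or $6$ needs at least three primes. The hypothesis on the height holds whenever one of the two primes has metabelian Sylow subgroups, since the length of $G$ at that prime is then at most $2$ by \cite{HaHi}. We do not settle the two-prime case in full: Fitting heights $7$ and above remain open.

Theorem \ref{A} is a consequence of our second main result, which treats one prime at a time and does not assume primitivity.

\begin{teo}\label{B}
Let $G$ be an $M$-group of odd order $p^aq^b$ such that $G=\bO_{p,q,p,q,p,q,p}(G)$. Let $\sigma$ be a $p$-special and $\tau$ a $q$-special character of a subgroup of\/ $G$. If $(\sigma\tau)^G$ is irreducible, then $\sigma$ is monomial.
\end{teo}

As in \cite{Lo1,Lo2,HH}, the plan is to replace the characters of the $q$-sections by extendible ones, and then to use Dade's theorem on symplectic modules. Section \ref{limits} adapts the arguments of \cite{HH} and deals with one $p$-section above a normal $q$-subgroup. With two such $p$-sections, the new characters may be fixed by $p$-elements outside the inducing subgroup. Controlling these elements is the new part of the proof, and is done in Proposition \ref{irreducible} and in Steps \ref{swap} and \ref{closure} of Section \ref{main}.

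\section{Special characters and coprime action}

From now on $p$ and $q$ are distinct odd primes, and all groups are $\{p,q\}$-groups. We write $G_\theta$ for the stabilizer of $\theta$, and $\chi_\theta$ for the Clifford correspondent of $\chi$ over $\theta$.

We first recall some facts about the set $\X_p(G)$ of $p$-special characters, for which we refer to \cite{I84} and \cite[Chapters 2 and 3]{I18}. They also hold with $p$ and $q$ interchanged.

\begin{itemize}
\item[(S1)] If $\sigma\in\X_p(G)$ and $\tau\in\X_q(G)$, then $\sigma\tau$ is irreducible and determines $\sigma$ and $\tau$. Every primitive character has this form.
\item[(S2)] If $|G:H|$ is a power of $q$, then restriction is an injection $\X_p(G)\to\X_p(H)$. An irreducible character of a Sylow $p$-subgroup which extends to $G$ has a $p$-special extension.
\item[(S3)] Let $N\unlhd G$. The irreducible constituents on $N$ of a $p$-special character are $p$-special; in particular its kernel contains $\bO_q(G)$. Let $\nu\in\X_p(N)$ be $G$-invariant. Then some member of $\X_p(G)$ lies over $\nu$. If $G/N$ is a $p$-group, then $\Irr(G\,|\,\nu)\subseteq\X_p(G)$. If $G/N$ is a $q$-group, then just one member $\hat\nu$ of $\X_p(G)$ lies over $\nu$, and it extends $\nu$.
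\item[(S4)] Let $\rho\in\Irr(H)$ and $\rho^G\in\Irr(G)$. As $|G|$ is odd, $\rho^G$ is $p$-special if and only if $\rho$ is $p$-special and $|G:H|$ is a power of $p$.
\end{itemize}
By (S2) and (S3), a $p$-special character of a normal subgroup which extends to $G$ has a $p$-special extension.

A symplectic module is \emph{hyperbolic} if it has a self-perpendicular submodule, and \emph{anisotropic} if it has no non-zero isotropic submodule. The next theorem is due to Dade \cite{Da81}; see also \cite{I87} and \cite[Chapter 10]{I18}.

\begin{teo}\label{dade}
\begin{enumerate}
\item A symplectic $\mathbb F_pG$-module which is hyperbolic for a subgroup of $p$-power index is hyperbolic for $G$.
\item A monomial $p$-special character is supermonomial. Hence if $\rho^G\in\X_p(G)$, then $\rho^G$ is monomial if and only if $\rho$ is.
\end{enumerate}
\end{teo}

A \emph{triple for} $\chi\in\Irr(G)$ is $(H,\sigma,\tau)$, where $H\leq G$, $\sigma\in\X_p(H)$, $\tau\in\X_q(H)$ and $(\sigma\tau)^G=\chi$. There are two ways to modify a triple.

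\begin{lemma}\label{moves}
\begin{enumerate}
\item Let $K\leq N$ be normal subgroups of $X=HN$, where $K\leq H$ and $N/K$ is a $q$-group. If $\sigma\in\X_p(H)$ and the irreducible constituents of $\sigma_K$ are $N$-invariant, then $\sigma$ has a unique $p$-special extension $\tilde\sigma$ to $X$. If $X\leq G$ and $(H,\sigma,\tau)$ is a triple for $\chi$, then so is $(X,\tilde\sigma,\tau^X)$.
\item Let $(H,\sigma,\tau)$ be a triple for $\chi$, let $N\unlhd H$, and let $\nu\in\Irr(N)$ lie under $\sigma$. Then $(H_\nu,\sigma_\nu,\tau_{H_\nu})$ is a triple for $\chi$.
\end{enumerate}
The same holds with the roles of $(p,\sigma)$ and $(q,\tau)$ interchanged.
\end{lemma}

\begin{proof}
For (1), let $\nu\in\Irr(K)$ lie under $\sigma$, with $p$-special extension $\hat\nu$ to $N$. By (S3) and (S4), $\sigma_\nu$ lies over $\hat\nu_{H\cap N}$. Restriction is a bijection from $\Irr(H_\nu N\,|\,\hat\nu)$ onto $\Irr(H_\nu\,|\,\hat\nu_{H\cap N})$, by \cite[Lemma 10.5]{I73}. So $\sigma_\nu$ has an extension $\rho$ to $H_\nu N$, and $\rho^X$ extends $\sigma$. Now (S2) gives $\tilde\sigma$. Finally $(\sigma\tau)^X=\tilde\sigma\tau^X$, and (S4) applies. Part (2) follows from (S2) and (S4).
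\end{proof}

We refer to (1), for either prime, as \emph{absorbing} $N$. When one of these modifications changes $|H|$ by a power of $p$, it does not affect whether $\sigma$ is monomial, by Theorem \ref{dade}(2).

\begin{lemma}\label{descent}
Let $K\unlhd G$, and let $\chi\in\Irr(G)$ be homogeneous on $K$. Suppose that $\chi$ has a triple $(H,\sigma,\tau)$ with $K\leq H$ and $\sigma$ monomial.
\begin{enumerate}
\item Let $K\leq N\unlhd G$ and let $\xi\in\Irr(N)$ lie under $\chi$. Suppose that $N/K$ is a $p$-group, or that $N/K$ is a $q$-group and the $p$-special extension of $\sigma$ to $HN$ is monomial. Then $\chi_\xi$ has a triple $(H',\sigma',\tau')$ with $N\leq H'$ and $\sigma'$ monomial.
\item If $\chi=\sigma_1\tau_1$ with $\sigma_1\in\X_p(G)$, $\tau_1\in\X_q(G)$ and $(\tau_1)_K$ irreducible, then $\sigma_1$ is monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S1), $\sigma_K$ and $\tau_K$ are multiples of $G$-invariant irreducible characters $\nu$ and $\mu$. For (1), absorb $N$, and conjugate so that the product of the two characters lies over $\xi$. One of the two special factors of $\xi$ is $\hat\nu$ or $\hat\mu$, and is $G$-invariant. Apply Lemma \ref{moves}(2) to the other. The $p$-special character stays monomial, by Theorem \ref{dade}(2) and because an irreducible restriction of a monomial character is monomial.

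In (2) we have $\tau_1(1)=\mu(1)\leq\tau(1)\leq\tau_1(1)$. So $\tau=\kappa(\tau_1)_H$ for a linear character $\kappa$ of $H/K$, and $(\sigma\kappa)^G\tau_1=\sigma_1\tau_1$. Multiplication by $\tau_1$ is injective on $\Irr(G\,|\,\nu)$, by \cite[Theorem 6.16]{I76}. Thus $\sigma_1=(\sigma\kappa)^G$.
\end{proof}

We need the Glauberman correspondence in the following form.

\begin{teo}\label{glauberman}
Let $K\leq M$ be normal subgroups of\/ $G$ with $M/K$ a $q$-group, and let $\theta\in\X_q(K)$ be $G$-invariant. Let $D$ be a $p$-subgroup of\/ $G$, and set $J=\bN_G(KD)$ and $C=J\cap M$, so that $C/K=\bC_{M/K}(D)$. Then there is a $J$-equivariant bijection $\mu\mapsto\mu^*$ from the $D$-invariant members of\/ $\Irr(M\,|\,\theta)$ onto $\Irr(C\,|\,\theta)$, with $\mu_C\equiv\pm\mu^*$ modulo $p$ times a generalized character. If $\mu^*$ extends to $J_\mu$, then $\mu$ extends to $MJ_\mu$.
\end{teo}

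After a character triple isomorphism, $K$ is central and $M$ is a $q$-group. The bijection is then Glauberman's \cite[Theorem 13.1]{I76}, and the last assertion is a theorem of Dade and Puig (see \cite{Tu}). Note that if $D$ centralizes $M/K$, then $D$ fixes every member of $\Irr(M\,|\,\theta)$.

The next lemma is the reason why we allow only two primes. It rests on a result of Loukaki \cite{Lo2}, which is also the case $Z=1$ of \cite[Proposition 3.2]{HH}. Let $P\rtimes S$ act on a $q$-group $C$, where $P$ is a $p$-group acting faithfully and $S$ is a $q$-group. Then $C$ has an $S$-invariant linear character $\lambda$ with $P_\lambda=1$ and $\bC_C(P)\leq\ker\lambda$.

We also use that $\bO_p(H)\leq\bO_p(G)$ whenever $|G:H|$ is a power of $p$. Indeed $G=HP$ for a Sylow $p$-subgroup $P$ containing $\bO_p(H)$, so $P$ contains all conjugates of $\bO_p(H)$.

\begin{lemma}\label{generic}
Let $C$ be a normal $q$-subgroup of\/ $\Gamma$, and let $S\in\Syl_q(\Gamma)$. Then $C$ has an $S$-invariant linear character $\lambda$ which extends to $\Gamma_\lambda$ and satisfies $\bO_p(\Gamma_\lambda/C)=C\,\bO_p(\Gamma)/C$.
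\end{lemma}

\begin{proof}
Let $N/C=\bO_p(\Gamma/C)$. By the Frattini argument we can choose $P\in\Syl_p(N)$ with $S=C\,\bN_S(P)$. Note that $\bC_P(C)=\bO_p(\Gamma)$. Loukaki's result, applied to $P/\bO_p(\Gamma)$ and $\bN_S(P)$, gives an $S$-invariant linear $\lambda$ with $N_\lambda=C\,\bO_p(\Gamma)$ and $\bC_C(P)\leq\ker\lambda$. As $|\Gamma:\Gamma_\lambda|$ is a power of $p$, we have $\bO_p(\Gamma_\lambda/C)=N_\lambda/C$. Finally $\Gamma_\lambda=C\,\bN_\Gamma(P)_\lambda$ and $C\cap\bN_\Gamma(P)=\bC_C(P)$. So $cn\mapsto\lambda(c)$, for $c\in C$ and $n\in\bN_\Gamma(P)_\lambda$, extends $\lambda$.
\end{proof}

\section{Linear limits}\label{limits}

Let $K$ be a normal $p$-subgroup of $X$, and let $\nu\in\Irr(K)$ be $X$-invariant. Suppose that $K/\ker\nu$ has a non-central $X$-invariant abelian subgroup $A/\ker\nu$. Choose a linear constituent $\alpha$ of $\nu_A$, and replace $(X,K,\nu)$ by $(X_\alpha,K_\alpha,\nu_\alpha)$. Repeating this for as long as possible, we reach a \emph{linear limit} $(X_1,K_1,\nu_1)$, as in Dade and Loukaki \cite{DL}.

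We have $X=KX_1$, $K_1=K\cap X_1$ and $\nu_1^K=\nu$. If $K\leq Y\leq X$, then each member of $\Irr(Y\,|\,\nu)$ is induced from a member of $\Irr(Y\cap X_1\,|\,\nu_1)$, by Clifford's correspondence. Moreover $X_1$ centralizes the centre of $E=K_1/\ker\nu_1$, and commutation makes $E/\bZ(E)$ an anisotropic symplectic $\mathbb F_pX_1$-module \cite[Lemmas 10.34 and 10.36]{I18}.

\begin{definition}
Let $K\leq M\unlhd X$ with $M/K$ a $q$-group. We say that $M$ is \emph{inert over $\nu$ in $X$} if, for some linear limit, the $q$-elements of $X_1\cap M$ centralize $K_1/\ker\nu_1$.
\end{definition}

\begin{lemma}\label{inert}
Suppose that $M$ is inert over $\nu$ in $X$, with linear limit $(X_1,K_1,\nu_1)$. Let $K\leq Y\leq X$, and let $\sigma\in\X_p(Y)$ lie over $\nu$.
\begin{enumerate}
\item $\sigma$ is induced from a $p$-special character of\/ $Y\cap X_1$ which lies over $\nu_1$, and whose kernel contains the $q$-elements of\/ $Y\cap X_1\cap M$.
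\item If $X/M$ is a $p$-group, then $\sigma$ is monomial.
\item If $\sigma$ is monomial, then so is its $p$-special extension to $YM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $(X_1\cap M)/\ker\nu_1$ has a normal Sylow $q$-subgroup, so (1) follows from (S3) and (S4). In (2), the character given by (1) is a character of a $p$-group. For (3), use (1) to write the extension as $\rho^{YM}$, where $\rho$ is a character of
$$YM\cap X_1=(Y\cap X_1)(M\cap X_1)=(Y\cap X_1)\ker\rho.$$
Then $\sigma=(\rho_{Y\cap X_1})^Y$. So $\rho_{Y\cap X_1}$ is monomial by Theorem \ref{dade}(2), and hence so is $\rho$.
\end{proof}

The following criterion is a variant of Lemmas 2.1 and 2.2 of \cite{HH}, with a Sylow subgroup in place of a single element.

\begin{lemma}\label{weight}
Let $X$, $K$, $\nu$ and $M$ be as above, and let $S\in\Syl_q(X)$. Suppose that some group containing $KS$ has a monomial $p$-special character $\sigma_1$ whose restriction to $M$ is a multiple of $\hat\nu$. Then $M$ is inert over $\nu$ in $X$.
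\end{lemma}

\begin{proof}
Choose a linear limit. After conjugating it by an element of $K$, we have $S\leq X_1$. Set $Q=S\cap M$, $E=K_1/\ker\nu_1$ and $V=E/\bZ(E)$. Let $\mathcal B$ be a module affording $\hat\nu_1\in\X_p(K_1Q)$, and note that $\hat\nu_1^M=\hat\nu$.

The character $\sigma_1$ is induced from a linear character of a subgroup $\Lambda$ of $p$-power index, and we may assume that $S\leq\Lambda$. Inducing from $\Lambda\cap KS$ to $KS$ gives a $KS$-module $\mathcal A$ which is a direct sum of lines, permuted transitively by $K$. By Mackey's formula, its character on $M$ is a multiple of $\hat\nu$. Frobenius reciprocity now gives
\begin{equation}\label{hom}
\Hom_{K_1}(\mathcal A,\mathcal B)=\Hom_{K_1Q}(\mathcal A,\mathcal B),
\end{equation}
as both spaces have dimension $|K:\Lambda\cap K|/\nu(1)$. This is a power of $p$.

The left side of \eqref{hom} is a direct sum indexed by the $K_1$-orbits of lines, and $S$-conjugate orbits contribute equally to its dimension. So some $S$-stable orbit contributes. This orbit contains an $S$-stable line $\mathbb Cv$, by Glauberman's lemma \cite[Lemma 13.8]{I76}. Let $F$ be the stabilizer of the line in $K_1$. As $f$ runs over \eqref{hom}, the vectors $f(v)$ fill the non-zero subspace $\mathcal U\subseteq\mathcal B$ on which $F$ acts as it does on $\mathbb Cv$. Hence $Q$ acts on $\mathcal U$ by scalars.

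Let $V_0$ be the image of $F$ in $V$, which is an $S$-submodule. Commutators in $E$ act on $\mathcal B$ by scalars, so a commutator which fixes a non-zero vector is trivial. Thus $V_0$ is isotropic. Its perpendicular space is the image of $C=\bC_E(F)$, and $C$ preserves $\mathcal U$. So $[C,Q]$ acts trivially on $\mathcal U$, and therefore $[[C,Q],C]=1$. This means that $[V_0^\perp,Q]\subseteq V_0$.

Now $V=\bC_V(Q)\perp[V,Q]$. The space perpendicular to $V_0\cap[V,Q]$ inside $[V,Q]$ is $[V_0^\perp,Q]$, so $[V,Q]$ is hyperbolic for $S$. But $[V,Q]=[V,X_1\cap M]$ is an anisotropic $X_1$-module, so it is zero by Theorem \ref{dade}(1). Then $Q$ centralizes $E$, by coprime action.
\end{proof}

Our next result is modelled on \cite[Proposition 3.3 and Theorem 3.4]{HH}, where intersections of stabilizers are used in the same way.

\begin{proposition}\label{onelayer}
Let $Z$ be a central $p$-subgroup of\/ $G$ and let $\zeta\in\Irr(Z)$. Assume that all members of\/ $\Irr(G\,|\,\zeta)$ are monomial. Let $R\leq N\leq M$ be normal subgroups of\/ $G$ with $Z\leq N$, such that $R$ and $M/N$ are $q$-groups and $N/R$ is a $p$-group.

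Let $X\leq G$, and suppose that $K=X\cap N$ is the intersection of the stabilizers in $N$ of some irreducible characters of $R$. Let $\nu\in\Irr(K/R)$ be $X$-invariant and lie over $\zeta$. Then $(X\cap M)/R$ is inert over $\nu$ in $X/R$.
\end{proposition}

\begin{proof}
Let $S\in\Syl_q(X)$, and choose $D\in\Syl_p(K)$ with $S=R\,\bN_S(D)$. Apply Lemma \ref{generic} to $\Gamma=\bN_G(D)$, to $C=\bC_R(D)$, and to a Sylow $q$-subgroup containing $\bN_S(D)$. Let $\theta\in\Irr(R)$ be the $D$-invariant character with $\theta^*=\lambda$. Then $S$ fixes $\theta$.

We have $\bN_N(D)_\lambda\leq C\,\bO_p(\Gamma)$. The latter group fixes every character of $C$, and so every $D$-invariant irreducible character of $R$. Thus $\bN_N(D)_\lambda\leq K$. This says that $K/R$ is self-normalizing in the $p$-group $N_\theta/R$, whence $N_\theta=K$. It follows that $G_\theta=R\Gamma_\lambda$, and $\theta$ extends to $G_\theta$ by Theorem \ref{glauberman}.

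Set $G_1=(G_\theta)_\nu$, which contains $KS$. Choose $\sigma_1\in\X_p(G_1)$ over $\nu$, and $\tau_1\in\X_q(G_1)$ extending $\theta$. By Clifford's correspondence $(\sigma_1\tau_1)^G$ is irreducible. It lies over $\zeta$, so it is monomial. Apply Lemma \ref{descent}(1) first to $1\leq R$, noting that an extension of a linear character is linear, and then to $R\leq K$ in $G_\theta$. Now Lemma \ref{descent}(2) shows that $\sigma_1$ is monomial. As $(G_1\cap M)/K$ is a $q$-group, $\sigma_1$ restricts to a multiple of $\hat\nu$ on $G_1\cap M$, which contains $X\cap M$. Lemma \ref{weight} completes the proof.
\end{proof}

\section{An irreducibility criterion}

In this section $R\leq N\leq M\leq L$ are normal subgroups of $G$, where $R$ and $M/N$ are $q$-groups, and $N/R$ and $L/M$ are $p$-groups. We do not assume that any character is monomial. We often use the following remark: if a group acts transitively on a set of $q$-power size, then any $p$-group of permutations which it normalizes is trivial.

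\begin{proposition}\label{irreducible}
Let $(H,\sigma,\tau)$ be a triple for an irreducible character of\/ $G$, with $R\leq H$. Assume that $\tau_R$ is a multiple of $\theta\in\Irr(R)$, that $\sigma_{H\cap N}$ is a multiple of $\nu\in\Irr(H\cap N)$, and that $\tau_{H\cap M}$ is homogeneous. Let $T/R\in\Syl_p(H/R)$, and let
$$T\cap L=P_0\unlhd P_1\unlhd\cdots\unlhd P_n$$
be subgroups of\/ $G$ normalized by $\bN_H(P_0)$, with $P_n/R$ a $p$-group. If $P_n$ fixes the characters $\theta$ and $\nu^{N_\theta}$, then $(\sigma_T)^{TP_n}$ is irreducible.
\end{proposition}

\begin{proof}
Absorb $N_\theta$ to obtain a triple $(H_2,\sigma_2,\tau_2)$ with $H_2=HN_\theta$. Set $W_2=H_2\cap M$. By (S2), $\tau_2$ restricts to a multiple of a single $\mu_2\in\X_q(W_2)$, which lies over $\hat\theta\in\X_q(N_\theta)$.

Let $W$ be the subgroup of $M_\theta$ which fixes each irreducible constituent of $\nu^{N_\theta}$. It is normalized by $H$ and by $P_n$, and $W/N_\theta$ is a $q$-group. These constituents are exactly the irreducible constituents of $(\sigma_2)_{N_\theta}$. They extend to $W_2$, by (S2) and (S3), and so $W_2\leq W$. Absorb $W$ to obtain a triple $(H_3,\sigma_3,\tau_3)$ with $H_3=HW$.

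Let $\Omega$ be the set of irreducible constituents of $(\tau_3)_W$. As $(\tau_3)_W$ is a multiple of $\mu_2^W$ and $\tau_3(1)$ is a power of $q$, the size of $\Omega$ is a power of $q$, and so is $[\mu_2^W,\mu]$ for each $\mu\in\Omega$. By the Frattini argument $H_3=W\,\bN_H(P_0)$. Hence $\bN_H(P_0)$ is transitive on $\Omega$, and $P_0$ acts trivially on $\Omega$.

We claim that $P_n$ acts trivially on $\Omega$. Let $C/N_\theta=\bC_{W_2/N_\theta}(P_0)$, so that $C=N_\theta\,\bN_{H\cap M}(P_0)$. We have
$$[P_n,\bN_{H\cap M}(P_0)]\leq P_n\cap M\leq N_\theta .$$
So $P_n$ centralizes $C/N_\theta$, and therefore fixes the Glauberman correspondent $\mu_2^*\in\Irr(C\,|\,\hat\theta)$. Hence $f=(\mu_2^*)^W$ is $P_n$-invariant.

We now count multiplicities modulo $p$, as in \cite[proof of Lemma 2.2]{GMT}. Let $\mu\in\Irr(W\,|\,\hat\theta)$ be $P_0$-invariant. A non-trivial $P_0$-orbit of constituents of $\mu_{W_2}$ contributes a multiple of $p$ to $[\mu_C,\mu_2^*]$. By Theorem \ref{glauberman}, so does each invariant constituent other than $\mu_2$. Thus
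$$[f,\mu]\equiv\pm[\mu_2^W,\mu]\pmod p .$$
So for $i=0$ we have
\begin{equation}\label{omega}
\Omega=\{\mu\in\Irr(W)\mid \mu\text{ is $P_i$-invariant and }p\nmid[f,\mu]\}.
\end{equation}
If \eqref{omega} holds for $i<n$, then $P_{i+1}$ permutes $\Omega$. It is normalized by the transitive group $\bN_H(P_0)$, so it acts trivially, and \eqref{omega} holds for $i+1$. Our claim follows.

Choose a $T$-invariant $\mu\in\Omega$, and pass to the triple $(H_4,\sigma_4,\tau_4)$ with $H_4=(H_3)_\mu$. The group $WP_n$ is normalized by $H_4$ and fixes $\mu$, so we can absorb it. Thus $\sigma_4^{H_4P_n}$ is $p$-special. Modulo $R$, the groups $TN_\theta$ and $TN_\theta P_n$ are Sylow $p$-subgroups of $H_4$ and $H_4P_n$, and $\sigma_4$ restricts to $(\sigma_T)^{TN_\theta}$ on the former. By (S2) and Mackey's formula, $(\sigma_T)^{TN_\theta P_n}$ is irreducible. Then so is $(\sigma_T)^{TP_n}$.
\end{proof}

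\section{The main theorems}\label{main}

Theorem \ref{B} is the case $Z=1$ of the following result.

\begin{teo}\label{relative}
Suppose that $G=\bO_{p,q,p,q,p,q,p}(G)$. Let $Z$ be a central $p$-subgroup of\/ $G$, let $\zeta\in\Irr(Z)$, and assume that all members of\/ $\Irr(G\,|\,\zeta)$ are monomial. If $(H,\sigma,\tau)$ is a triple for one of them, then $\sigma$ is monomial.
\end{teo}

\begin{proof}
Take a counterexample with $|G:Z|$ as small as possible. Note that $Z\leq H$. We may factor out $\ker\zeta$. We divide the proof into several steps.

\begin{Step}\label{series}
There are normal subgroups $R\leq N\leq M\leq L\leq B$ of $G$, with $Z\leq N$, such that $R$, $M/N$ and $B/L$ are $q$-groups, and $N/R$, $L/M$ and $G/B$ are $p$-groups.
\end{Step}

\begin{proof}[Proof of Step \ref{series}]
Suppose that $A>Z$ is an abelian normal $p$-subgroup of $G$. Absorb $A$, and apply Lemma \ref{moves}(2) to a linear character $\alpha$ of $A$. This gives a triple in $G_\alpha$ whose $p$-special character is not monomial. The Clifford correspondent of a monomial character over a linear character is monomial (see \cite{DL}). So $G_\alpha/\ker\alpha$, with its central subgroup $A/\ker\alpha$, is a smaller counterexample.

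Hence $Z$ contains every abelian normal $p$-subgroup of $G$. Then $E=\bO_p(G)$ has a unique irreducible character $\nu$ over $\zeta$. It is faithful, and $(G,E,\nu)$ is its own only linear limit. Proposition \ref{onelayer}, applied to $1\leq E\leq\bO_{p,q}(G)$ with $X=G$, shows that $\bO_{p,q}(G)=E\times\bO_q(G)$. We take $R=\bO_q(G)$ and $N=\bO_{p,q,p}(G)$, and let $M$, $L$ and $B$ be the next three terms of this series.
\end{proof}

\begin{Step}\label{kernel}
We can assume that $R\leq H$, that $\sigma$ restricts to a multiple of an irreducible character $\nu$ of $K=H\cap N$, and that $\ker\sigma$ contains the $q$-elements of $H\cap M$.
\end{Step}

\begin{proof}[Proof of Step \ref{kernel}]
Absorb $R$. The extension of $\sigma$ is not monomial, as $\sigma$ is not. Let $K^+$ be the intersection of the stabilizers in $N$ of the irreducible constituents of $\tau_R$. These form an $H$-orbit of $q$-power size, so $H$ normalizes $K^+$ and $H\cap N\leq K^+$. Absorb $K^+$, and apply Lemma \ref{moves}(2) to a constituent on $K^+$ of the new $p$-special character. Now Proposition \ref{onelayer} applies with $X=H$. We replace $H$ by the subgroup of $p$-power index given by Lemma \ref{inert}(1), and restrict $\tau$ to it.
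\end{proof}

Let $T/R\in\Syl_p(H/R)$, and set $D=T\cap L$ and $Y=\bN_H(D)$. Then $K\leq D\leq T\leq Y$, and $H=(H\cap M)Y=Y\ker\sigma$. So $\sigma_Y$ is $p$-special and is not monomial.

By two applications of Lemma \ref{moves}(2) to $\tau$, choosing $T$-invariant constituents, we obtain a triple $(H',\sigma_{H'},\tau')$ with $T\leq H'\leq H$, such that $\tau'_R$ is a multiple of some $\theta\in\Irr(R)$ and $\tau'_{H'\cap M}$ is homogeneous. The character $\sigma_{H'}$ may well be monomial, so we have to keep track of both $Y$ and $H'$. Set
$$K^*=\bigcap_{y\in Y}(N_\theta)^y .$$
This group contains $K$. Let $U$ be the subgroup generated by the elements $g\in K^*$ such that $\nu$ and $\nu^g$ have a common constituent on $K\cap K^g$.

\begin{Step}\label{swap}
Both $Y$ and $H'$ normalize $U$, and each irreducible constituent of $\nu^U$ induces irreducibly to $K^*$.
\end{Step}

\begin{proof}[Proof of Step \ref{swap}]
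Mackey's formula gives $[\nu^{K^*},\nu^{K^*}]=[\nu^U,\nu^U]$, which proves the second assertion. Clearly $Y$ normalizes $U$. Set $W=H'\cap M$. As $H'=W(H'\cap Y)$, it remains to show that $W$ normalizes $U$.

Since $N_\theta$ can be absorbed into $H'$, the character $(\sigma_{H'})^{H'N_\theta}$ is $p$-special. Its restriction to the normal subgroup $WN_\theta$ is a multiple of $\hat\nu^{WN_\theta}$, where $\hat\nu\in\X_p(W)$. So all irreducible constituents of $\hat\nu^{WN_\theta}$ are $p$-special. If $\mathcal V$ is a module affording this character, then (S2) gives
$$\End_{N_\theta}(\mathcal V)=\End_{WN_\theta}(\mathcal V).$$
Now $\mathcal V$ affords $\nu^{N_\theta}$ on $N_\theta$. So the left side is a direct sum of subspaces indexed by the double cosets $KgK\subseteq N_\theta$. Such a subspace is non-zero precisely when $\nu$ and $\nu^g$ have a common constituent on $K\cap K^g$. The group $W$ permutes the subspaces as it permutes the double cosets, and it acts trivially. Hence $g^w\in KgK\subseteq U$ for each $w\in W$ and each of our generators $g$ of $U$.
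\end{proof}

We can now absorb $U$ into $H'$. The $p$-special character $(\sigma_{H'})^{H'U}$ restricts to $(\sigma_T)^{TU}$, which is therefore irreducible. The character $(\sigma_Y)^{YU}$ has the same restriction. So it is $p$-special, and it is not monomial. Fix an irreducible constituent $\nu_0$ of $\nu^U$, and set
$$Y_0=(YU)_{\nu_0},\quad H_0=(H'U)_{\nu_0},\quad T_0=(TU)_{\nu_0},\quad P_0=T_0\cap L=(DU)_{\nu_0}.$$
Then $T_0/R$ is a Sylow $p$-subgroup of both $Y_0/R$ and $H_0/R$, and $P_0\unlhd Y_0$. The Clifford correspondents $\sigma_0\in\X_p(Y_0)$ and $\sigma_0'\in\X_p(H_0)$ over $\nu_0$ have the same restriction to $T_0$, and $\sigma_0$ is not monomial. Moreover $\sigma_0'$ is part of a triple $(H_0,\sigma_0',\tau_0')$. Here $H_0\cap N=U$, and $\tau_0'$ is homogeneous on $R$ and on $H_0\cap M$, by (S2).

Next we enlarge $P_0$. Suppose that $R\leq P\leq L$ with $P/R$ a $p$-group, and that $\eta$ is a $P$-invariant irreducible character of $(P\cap N)/R$. Let $J(P,\eta)$ be the stabilizer of $\eta$ in $\bN_G(P)$, and let $O(P,\eta)/R=\bO_p(J(P,\eta)/R)$. Let $I(P)$ be the group of elements of $\bN_L(P)$ which fix every $P$-invariant irreducible character of $R$.

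\begin{Step}\label{closure}
There is such a pair $(P,\eta)$, with $\eta$ over $\zeta$, which satisfies
\begin{equation}\label{closed}
I(P)\cap N=P\cap N\quad\text{and}\quad I(P)\cap O(P,\eta)=P.
\end{equation}
Furthermore, there are $P\leq X\leq J(P,\eta)$ and an $X$-invariant $\varphi\in\Irr(P/R)$ over $\eta$, such that $(X\cap B)/P$ is a $q$-group and $(X\cap B)/R$ is not inert over $\varphi$ in $X/R$.
\end{Step}

\begin{proof}[Proof of Step \ref{closure}]
Starting from $(P_0,\nu_0)$, define
$$P_{i+1}=\big(I(P_i)\cap N\big)\big(I(P_i)\cap O(P_i,\nu_i)\big),\qquad \nu_{i+1}=\nu_0^{P_{i+1}\cap N}.$$
Then $P_{i+1}/R$ is a $p$-group, $P_i\unlhd P_{i+1}$ and $P_{i+1}\cap N=I(P_i)\cap N$. The group $P_0\leq DU$ fixes $\theta^y$ for all $y\in Y$, and by induction so does each $P_i$. Thus $P_{i+1}\cap N\leq K^*$, and $\nu_{i+1}$ is irreducible by Step \ref{swap}. Also $J(P_i,\nu_i)$ normalizes $P_{i+1}$ and fixes $\nu_{i+1}$. In particular $\nu_{i+1}$ is $P_{i+1}$-invariant, so the definition makes sense. The sequence becomes constant at some $(P,\eta)=(P_n,\nu_n)$, and this pair satisfies \eqref{closed}.

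The group $J(P_0,\nu_0)$ contains $Y_0$ and $\bN_{H_0}(P_0)$, and it normalizes every $P_i$. Also $P$ fixes $\theta$ and $\eta^{N_\theta}=\nu_0^{N_\theta}$. So Proposition \ref{irreducible} applies to $(H_0,\sigma_0',\tau_0')$, and shows that the restriction of $\sigma_0$ to $T_0$ induces irreducibly to $T_0P$. Therefore $\sigma_0^{Y_0P}$ is irreducible. It is $p$-special, it is not monomial, and it restricts to a multiple of $\eta$ on $P\cap N$.

Let $\varphi\in\Irr(P)$ lie under this character, and set $X=(Y_0P)_\varphi$. As $B/L$ is a $q$-group, $P_0/R$ is a Sylow $p$-subgroup of $(Y_0\cap B)/R$, and so $(X\cap B)/P$ is a $q$-group. The Clifford correspondent over $\varphi$ is not monomial, and $X/(X\cap B)$ is a $p$-group. The last assertion now follows from Lemma \ref{inert}(2).
\end{proof}

Fix $S\in\Syl_q(X)$, so that $X\cap B=PS$. We have no further use for $H$, and we now write $K=P\cap N$.

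\begin{Step}\label{tower}
There is an $S$-invariant $\theta_1\in\Irr(R)$ with $N_{\theta_1}=K$ and the following property. Set $G_1=(G_{\theta_1})_\eta$ and $M_1=G_1\cap M$. Then there is a $PS$-invariant $\mu_1\in\X_q(M_1)$ over $\theta_1$ which extends to its stabilizer $G_2$ in $G_1$, and $G_2\cap L=M_1P$.
\end{Step}

\begin{proof}[Proof of Step \ref{tower}]
Choose $D_1\in\Syl_p(P)$ with $S=R\,\bN_S(D_1)$. Let $J$ be the normalizer of $D_1$ in $J(P,\eta)$, so that $J(P,\eta)=RJ$. Set $\Gamma=\bN_N(D_1)J$ and $C=\bC_R(D_1)$. Choose $S_1\in\Syl_q(J)$ containing $\bN_S(D_1)$, and note that $S_1\in\Syl_q(\Gamma)$. Let $\lambda_1\in\Irr(C)$ be given by Lemma \ref{generic} for $\Gamma$ and $S_1$, and let $\theta_1^*=\lambda_1$.

The group $C\,\bO_p(\Gamma)$ fixes every $P$-invariant irreducible character of $R$. It contains $\bN_N(D_1)_{\lambda_1}$, which therefore lies in $I(P)\cap N=K$. So $P/R$ is self-normalizing in the $p$-group $N_{\theta_1}P/R$, and $N_{\theta_1}=K$.

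Set $J_1=\bN_{G_1}(P)=RJ_{\lambda_1}$. By Theorem \ref{glauberman}, $\theta_1$ has an extension $\tilde\theta$ to $J_1$, which we may take to be $q$-special. Let $O_1/R=\bO_p(J_1/R)$. As $J_{\lambda_1}$ has $p$-power index in $\Gamma_{\lambda_1}$, we have $O_1\leq R(\bO_p(\Gamma)\cap J)$. Hence
$$O_1\cap L\leq I(P)\cap O(P,\eta)=P.$$

Now set $C_1=J_1\cap M$. Then $C_1P/P\cong C_1/K$ is a normal $q$-subgroup of $J_1/P$. Apply Lemma \ref{generic} to it and to the image of $S_1$. We obtain a linear character $\lambda_2$ of $C_1/K$ which extends to its stabilizer $J_2$ in $J_1$. Also $PS\leq J_2$ and $\bO_p(J_2/C_1P)=C_1O_1/C_1P$. It follows that
$$J_2\cap L\leq C_1O_1\cap L=C_1P.$$

By Gallagher's theorem, the irreducible character $\tilde\theta_{C_1}\lambda_2$ has stabilizer $J_2$ in $J_1$, and it extends to $J_2$. Apply Theorem \ref{glauberman} in $G_1$ to $K\leq M_1$, to $\hat\theta_1\in\X_q(K)$ and to $D_1$. Let $\mu_1$ be the character with $\mu_1^*=\tilde\theta_{C_1}\lambda_2$. It is $q$-special by (S3), and $\bN_{G_2}(P)=J_2$. The normalizer of $M_1P$ in $G_2\cap L$ is $M_1(J_2\cap L)=M_1P$. As $(G_2\cap L)/M_1$ is a $p$-group, we get $G_2\cap L=M_1P$. So $G_2=M_1J_2$, and $\mu_1$ extends to $G_2$ by Theorem \ref{glauberman}.
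\end{proof}

\begin{FStep}
We obtain a contradiction.
\end{FStep}

By Lemma \ref{moves}(1), $\varphi$ has a unique $p$-special extension $\tilde\varphi$ to $M_1P$. Its stabilizer $G_3$ in $G_2$ contains $S$. Choose $\sigma_1\in\X_p(G_3)$ over $\tilde\varphi$, and $\tau_1\in\X_q(G_3)$ extending $\mu_1$. The characters
$$\theta_1\in\Irr(R),\quad \eta\hat\theta_1\in\Irr(K),\quad \hat\eta\mu_1\in\Irr(M_1),\quad \tilde\varphi\hat\mu_1\in\Irr(M_1P)$$
have successive stabilizers $G_{\theta_1}$, $G_1$, $G_2$ and $G_3$. So $(\sigma_1\tau_1)^G$ is irreducible. It lies over $\zeta$, and is therefore monomial.

Apply Lemma \ref{descent}(1) to these four characters in turn. The extra hypothesis holds at the first stage because the $p$-special character is then linear. It holds at the third stage by Lemma \ref{inert}(3), because $M_1/R$ is inert over $\eta$ in $G_1/R$ by Proposition \ref{onelayer}. Now Lemma \ref{descent}(2), applied to $M_1P\unlhd G_3$, shows that $\sigma_1$ is monomial.

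Finally $(G_3\cap B)/M_1P$ is a $q$-group. So the restriction of $\sigma_1$ to $G_3\cap B$ is a multiple of the $p$-special extension of $\tilde\varphi$. By (S2), its restriction to $PS=X\cap B$ is a multiple of $\hat\varphi$. Lemma \ref{weight} shows that $(X\cap B)/R$ is inert over $\varphi$ in $X/R$, contrary to Step \ref{closure}.
\end{proof}

We are now able to prove our first main theorem.

\begin{proof}[Proof of Theorem \ref{A}]
Write the $i$-th factor of the Fitting series as $A_i\times B_i$, where $A_i$ is a $p$-group and $B_i$ is a $q$-group. Grouping these factors as
$$A_1,\quad (B_1,B_2),\quad (A_2,A_3),\quad (B_3,B_4),\quad (A_4,A_5),\quad (B_5,B_6),\quad A_6$$
shows that $G=\bO_{p,q,p,q,p,q,p}(G)$. The same holds with $p$ and $q$ interchanged.

Let $\psi$ be a primitive character of a subgroup, with $\psi^G$ irreducible. By (S1), $\psi=\sigma\tau$ where $\sigma$ is $p$-special and $\tau$ is $q$-special. Both factors are primitive, because $\psi$ is, and both are monomial by Theorem \ref{B}. So both are linear, and so is $\psi$.
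\end{proof}

\end{document}
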